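\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\pr}{\mathrm{pr}}
\newenvironment{pf}{\noindent\emph{Proof:}}{\hfill$\square$\medskip}

\title{The Klein quartic bounds geometrically:\\
graph complements and homology spheres\\ with a prescribed geodesic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a closed hyperbolic surface which covers a triangle orbifold, with an even number of points over each cone point. We prove that $S$ is the entire geodesic boundary of infinitely many compact hyperbolic $3$-manifolds, and of the exterior of a graph in $S^3$. In particular every Hurwitz surface, including the Klein quartic, bounds geometrically. We also show that every Hurwitz surface embeds totally geodesically in infinitely many closed hyperbolic integral homology spheres, and that such homology spheres contain embedded totally geodesic surfaces of every genus $g\geqslant 2$.
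\end{abstract}

\section{Preliminaries and statements}

For each $g\geqslant2$, Frigerio~\cite{Fri} exhibited a graph in $S^3$ whose exterior is hyperbolic with geodesic boundary of genus $g$, and proved that all its non-trivial Dehn fillings are hyperbolic too. There, as in most constructions, the metric on the boundary is whatever the gluing equations produce. This paper is about the inverse problem: the metric is given in advance, and we look for the $3$-manifold.

\paragraph{Geometric boundaries}
Manifolds and orbifolds are compact and oriented, and homology is integral unless we say otherwise. As in~\cite{Fri}, a $3$-manifold is called \emph{hyperbolic} when the complement of its boundary tori carries a complete finite-volume hyperbolic metric with geodesic boundary, and a graph is called hyperbolic when its exterior is. A closed connected hyperbolic surface \emph{bounds geometrically} if it is isometric to the whole boundary of a compact hyperbolic $3$-manifold.

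By Mostow rigidity only countably many surfaces bound geometrically. Fujii and Soma~\cite{FS} proved that they are dense in moduli space, but this says nothing about any given surface $S$. The usual approach to a given $S$ is to embed it geodesically in a closed manifold and cut along it~\cite{LR,KRS}. This typically produces two copies of $S$, and one of them can be closed up if $S$ has a free orientation-reversing isometric involution. The Klein quartic has no such involution. Whether it bounds geometrically is a question of Zimmermann (see~\cite{Zim}), which as far as we know has remained open.

\paragraph{Even surfaces}
Let $B=B(p,q,r)$ be the sphere with three cone points of orders $p,q,r$, where $1/p+1/q+1/r<1$. This orbifold has exactly one hyperbolic metric. Let $S\to B$ be an orbifold covering of degree $d$ by a closed connected surface, and give $S$ the lifted metric. The fibres over the cone points have $d/p$, $d/q$ and $d/r$ elements. We call $S$ \emph{even} if these three numbers are even. The following is proved in Section~\ref{hyp:sec}:

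\begin{teo}\label{bound:teo}
Every even surface is the geodesic boundary of infinitely many compact hyperbolic $3$-manifolds.
\end{teo}

A surface of genus $g$ covering $B(2,3,7)$ does so with degree $84(g-1)$, so it is even. Such surfaces exist in every genus $g\geqslant2$ by~\cite{EEK}. Those for which the covering is regular are the \emph{Hurwitz surfaces}, and the first of them is the Klein quartic, of genus $3$.

\begin{cor}
The Klein quartic, and every other Hurwitz surface, bounds geometrically.
\end{cor}

More generally, a regular covering of $B(p,q,r)$ is even whenever the Sylow $2$-subgroups of its deck group are not cyclic.

\paragraph{Graph complements}
If cusps are allowed, we can prescribe the topology as well as the boundary metric.

\begin{teo}\label{graph:teo}
Let $S$ be an even surface, $Z$ a connected $3$-manifold and $f\colon\partial Z\to S$ an orientation-preserving homeomorphism. Then $Z$ contains a link whose exterior is hyperbolic, and for which $f$ is isotopic to an isometry between the geodesic boundary and $S$.
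\end{teo}

We apply this to the exterior of a graph in $S^3$, and to the two sides of a surface in $S^3$.

\begin{cor}
Let $S$ be an even surface of genus $g$.
\begin{enumerate}
\item Any connected graph in $S^3$ with first Betti number $g$, for instance the unknotted graph with two vertices and $g+1$ edges used in~\cite{Fri}, can be completed by a link to a hyperbolic graph whose exterior has geodesic boundary $S$.
\item Any closed connected surface of genus $g$ embedded in $S^3$ is totally geodesic, and isometric to $S$, in the complement of some hyperbolic link.
\end{enumerate}
\end{cor}

\paragraph{Homology spheres}
The first of Frigerio's manifolds comes from work of Adams and Reid~\cite{AR} on closed surfaces in knot complements. The background was the conjecture of Menasco and Reid~\cite{MR} that no hyperbolic knot complement in $S^3$ contains a closed embedded totally geodesic surface. Leininger~\cite{Lei} found such surfaces in two-component link complements, and DeBlois, Gharagozlou and Hoffman~\cite{DGH} recently found four knots which contradict the conjecture. In the closed case, DeBlois~\cite{DeB} constructed hyperbolic \emph{rational} homology spheres containing embedded totally geodesic surfaces, and asked for integral ones. We know of no earlier example. In Section~\ref{hom:sec} we prove the following:

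\begin{teo}\label{hom:teo}
Let $S$ be a surface covering $B(2,3,7)$, for instance the Klein quartic. Then infinitely many closed hyperbolic integral homology spheres contain an embedded totally geodesic copy of $S$. In particular, every genus $g\geqslant2$ occurs.
\end{teo}

\paragraph{Method and limits}
We extend $S\to B$ to a covering $M\to O$ of $3$-orbifolds, and then modify $O$ by surgery. Since $B$ is rigid, no modification can move the boundary metric. This use of rigidity is due to Neumann and Reid~\cite{NR}. The covering cannot be regular in general. For the Klein quartic, the axis of order $7$ would have to end at a dihedral subgroup of order $14$, and $\mathrm{PSL}_2(\mathbb F_7)$ has none. Our main idea is to let the monodromy be the whole symmetric or alternating group. The bordism obstruction then disappears, and the lifts of a surgery curve become independent enough to control the homology of $M$. The use of dihedral vertices and torus classes in extension problems is familiar from finite group actions (see~\cite{Zim,Sam}). Hyperbolicity comes from results of Myers~\cite{Mye}, which were used equivariantly in a similar spirit in~\cite{Koj,PP}.

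We do not characterize the surfaces which bound geometrically. Each genus contains only finitely many even surfaces, and the method does need a parity hypothesis. Indeed, if $r\geqslant6$ and $r\neq p,q$, the points of $S$ over the cone point of order $r$ are the ends of disjoint arcs in $M$. We also have no bound on the number of components of the link in Theorem~\ref{graph:teo}.

\section{Extending the covering}\label{ext:sec}

This section is purely topological. An \emph{extension} of $S$ is an orbifold covering $M\to O$ of degree $d$, where $M$ is a connected manifold and $\partial O=B$, which restricts to $S\to B$ on the boundary. We write $\rho\colon\pi_1^{\orb}(O)\to\Sym_d$ for its monodromy. Recall that a covering of $O$ is a manifold exactly when each local group acts freely on the sheets.

Let $J$ be a knot in the non-singular part of $O$ with $\rho(J)=1$. Then $J$ has $d$ lifts, and $\rho$ is trivial on the boundary of a neighbourhood of $J$. So \emph{any Dehn surgery on $J$ gives a new extension}, in which $M$ has undergone the same surgery along each lift. The image of $\rho$ does not change.

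\paragraph{The Schur multiplier}
Let $G$ be either $\Sym_d$ with $d\geqslant4$ even, or $\Alt_d$ with $d\geqslant8$ divisible by $4$. By Schur~\cite{Sch} we have $H_2(G)=\Z/2$. A commuting pair $y,s\in G$ defines a map of the torus to $BG$, whose class is non-zero exactly when the lifts of $y$ and $s$ to a Schur double cover of $G$ do not commute.

\begin{lemma}\label{schur:lem}
If $y\in G$ is an involution without fixed points, then some $s\in G$ commutes with $y$ and makes this class non-zero.
\end{lemma}
\begin{pf}
Number the letters so that $y=y_0y_1$, with $y_0=(12)(34)$ and $y_1$ supported on the other letters. Put $s=(13)(24)$. The group $\langle y_0,s\rangle$ lifts to the quaternion group, so the lifts of $y_0$ and $s$ do not commute. The lifts of $y_1$ and $s$ do commute, because the supports are disjoint and $s$ is even.
\end{pf}

\paragraph{Prescribing the singular set}
A \emph{pattern} is a finite connected trivalent graph, with edges labelled by integers $\geqslant2$, such that:
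\begin{itemize}
\item one vertex, denoted by $*$, has labels $p,q,r$;
\item at each other vertex the labels are those of a finite rotation group of $S^2$ whose order divides $d$;
\item at least one edge is labelled $2$.
\end{itemize}

\begin{prop}\label{pattern:prop}
Given a pattern, $S$ has an extension whose singular set is the pattern with a neighbourhood of $*$ removed, and whose monodromy group is $\Sym_d$. If $4\mid d$, $d\geqslant 8$ and every label is $2$ or odd, we may have monodromy group $\Alt_d$ instead.
\end{prop}
\begin{pf}
Let $G$ be the desired group. For the vertex $*$ take $B\times[0,1]$, covered by $S\times[0,1]$. For another vertex, with group $H$, take the quotient of a ball by $H$, covered by $d/|H|$ balls. Number the sheets over each piece. The monodromy around an axis of order $c$ is a product of $d/c$ disjoint $c$-cycles, and any two such permutations are conjugate in $\Sym_d$. Under the extra hypotheses these permutations are even, and they are conjugate in $\Alt_d$, because their centralizers contain odd elements: a transposition if $c=2$, and the exchange of two cycles if $c$ is odd.

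For each edge $e$, with label $c$, attach a $1$-handle with singular core of order $c$ joining the two corresponding cone points, using $B\times\{1\}$ at $*$. Extend the covering over this handle by means of a conjugating element $t_e\in G$. We get an orbifold $O_0$ covered by a manifold. Its boundary consists of $B$ and of a closed surface $F$ without cone points. The monodromy gives a map $F\to BG$, hence a class $[F]\in H_2(G)$.

Take an edge $e$ labelled $2$, whose meridian has monodromy $y$, and let $s$ be as in Lemma~\ref{schur:lem}. We may replace $t_e$ by its product with $s$. The effect on $F\to BG$ is to cut $F$ along the meridian of $e$ and to insert the torus of $(y,s)$, cut open along $y$. This adds the generator of $H_2(G)$ to $[F]$. So we can assume that $[F]=0$.

Oriented bordism agrees with homology in dimension $2$. Hence $F$ bounds a $3$-manifold over which the map to $BG$ extends, and we glue this manifold to $O_0$. Finally we take the connected sum with some copies of $S^2\times S^1$, and send the new free generators to generators of $G$.
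\end{pf}

\begin{cor}\label{ext:cor}
Every even surface has an extension.
\end{cor}
\begin{pf}
Join $*$ to three vertices by edges labelled $p$, $q$ and $r$, and attach a loop labelled $2$ to each of these vertices. Their groups are dihedral of orders $2p$, $2q$ and $2r$, which divide $d$ because $S$ is even.
\end{pf}

\section{Hyperbolicity and Dehn filling}\label{hyp:sec}

In this section we prove Theorems~\ref{bound:teo} and~\ref{graph:teo}. We first observe that the boundary metric takes care of itself, and then we make $M$ hyperbolic.

\paragraph{The boundary metric}

\begin{lemma}\label{rigid:lem}
Let $M\to O$ be a finite covering by a connected manifold. Suppose that $\partial O$ consists of $B$ and possibly some tori, and that the covering restricts to $S\to B$. If $M$ is hyperbolic, the identity of $S$ is isotopic to an isometry onto the geodesic boundary of $M$.
\end{lemma}
\begin{pf}
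Let $\widehat M\to O$ be the Galois closure. It is a finite covering of $M$, so it is hyperbolic. An element of $\pi_1^{\orb}(O)$ acts on $\pi_1(\widehat M)$ by conjugation, and this automorphism is induced by a deck transformation of $\widehat M$. By Mostow--Prasad rigidity, applied to the double of $\widehat M$, it is realized by a unique isometry of $\mathbb H^3$. We get a representation of $\pi_1^{\orb}(O)$, and by uniqueness it extends the holonomy of $M$.

The triangle group $\pi_1^{\orb}(B)$ normalizes the group of a boundary component of $\widehat M$, which has finite index in it. So it acts discretely on the corresponding plane. The kernel of this action is a finite normal subgroup, hence trivial. A triangle group has only one discrete faithful action on $\mathbb H^2$ up to conjugation, and restricting to $\pi_1(S)$ gives the conclusion.
\end{pf}

\paragraph{Excellent links}
A $3$-manifold is \emph{excellent} if it is irreducible and boundary-irreducible, has no essential torus or annulus, is not a ball, and contains a properly embedded two-sided incompressible surface. Such a manifold is hyperbolic by Thurston's theorem~\cite{Thu}. We use two results of Myers~\cite[Theorem 1.1 and Lemma 2.1]{Mye}.
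\begin{itemize}
\item[(a)] A non-empty system of disjoint proper arcs in a ball is homotopic, relative to the endpoints, to one with excellent exterior.
\item[(b)] Cut a connected $3$-manifold $X$ along a proper two-sided surface $F$. Call $X'$ the result, and $F'\subset\partial X'$ the two copies of $F$. Suppose that the components of $X'$ are excellent, that $F'$ and the closure of $\partial X'\setminus F'$ are incompressible in $X'$, and that each component of $F$ has negative Euler characteristic. Then $X$ is excellent.
\end{itemize}

\begin{prop}\label{link:prop}
Let $M\to O$ be a finite covering by a connected manifold with no spheres in its boundary. There is a link $J\subset O$, with preimage $\widetilde J\subset M$, such that:
\begin{enumerate}
\item each component of $J$ lies in a ball disjoint from the singular set;
\item $\widetilde J$ is obtained from a trivial link by crossing changes, and the signed number of changes between any two distinct components is zero;
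\item the exterior of $\widetilde J$ is hyperbolic.
\end{enumerate}
\end{prop}
\begin{pf}
Triangulate $O$ with the singular set as a subcomplex, so finely that the lifted triangulation of $M$ is simplicial. Subdivide barycentrically, and call $\mathcal T$ the lift of the result. Then $\partial M$ is a full subcomplex of $\mathcal T$, and each of its components contains an essential simple cycle which is also full. Let $\mathcal T'$ be the barycentric subdivision of $\mathcal T$. It is the lift of a triangulation $\mathcal T'_O$ of $O$.

For each triangle of $\mathcal T'_O$ not contained in $\partial O$, take a small circle crossing it twice. These circles form a trivial link, which meets each tetrahedron $\tau$ in at least three arcs. Using (a), homotope these arcs inside $\tau$ so that their exterior is excellent. Inserting a pure braid in a collar of $\partial\tau$ does not change the exterior up to homeomorphism, and changes at will the signed number of crossing changes between two distinct arcs. So we can make all these numbers zero. The resulting link $J$ satisfies (1) and (2).

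Call a submanifold of $M$ \emph{good} if it is a union of tetrahedra of $\mathcal T'$ and the exterior of $\widetilde J$ in each of its components is excellent. Each tetrahedron is good, and we must show that $M$ is. We use the following principle.
\begin{quote}
$(\star)$ Let $X_1,X_2$ be good, and let them meet in a subsurface $F$ of their boundaries. If, for $i=1,2$, no component of the closure of $\partial X_i\setminus F$ is a disc contained in $\partial M$, then $X_1\cup X_2$ is good.
\end{quote}
To prove it, let $X_i^\circ$ and $F^\circ$ be the exteriors of $\widetilde J$ in $X_i$ and $F$. Each triangle of $F$ is punctured twice, so the components of $F^\circ$ have negative Euler characteristic. A component of the closure of $\partial X_i^\circ\setminus F^\circ$ either lies in $\partial M$ or contains a meridian of $\widetilde J$. A meridian cannot bound a disc in $\partial X_i^\circ$, since $\widetilde J$ meets each component of $\partial X_i$ in an even number of points. Thus neither $F^\circ$ nor its complement has a disc component. Both are therefore $\pi_1$-injective in the incompressible surface $\partial X_i^\circ$, and (b) applies.

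For a vertex $v$ of $\mathcal T$, let $D_v$ be its star in $\mathcal T'$. It is the cone over a triangulated sphere or disc, and these are shellable. Add the tetrahedra of $D_v$ one at a time, in a shelling order. At each step $F$ is a union of triangles containing $v$. Every component of the complement of $F$ contains a triangle opposite to $v$, and such a triangle is not in $\partial M$. By $(\star)$, $D_v$ is good.

The $D_v$ are the $3$-cells dual to $\mathcal T$. So any union of them is a manifold, and two unions without common cells meet in a surface. Let $R$ be a component of $\partial M$. Let $U$ be the vertex set of a full essential cycle in $R$, and $U'$ the set of the other vertices of $R$. List $U$ by decreasing distance from $U'$ in the $1$-skeleton of $R$, and add the cells $D_v$ in this order. At each step the new vertex $v$ has a neighbour in $R$ which is not yet used. Each connected cluster of earlier vertices also has an unused neighbour other than $v$, because $v$ does not separate the $1$-skeleton of $R$. So no component of the complement of $F$ lies in $\partial M$, and $(\star)$ shows that $X_U=\bigcup_{v\in U}D_v$ is good. The same argument applies to $X_{U'}$.

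Now $X_U\cap R$ is an essential annulus, so no component of $X_U\cap R$ or $X_{U'}\cap R$ is a disc. Hence $X_U\cup X_{U'}$ is good. These neighbourhoods of the various components $R$ are disjoint, because $\partial M$ is full. Finally add the cells of the interior vertices one at a time. Here $F$ misses $\partial M$, so $(\star)$ applies again.
\end{pf}

\paragraph{Compact manifolds}
We can now prove Theorem~\ref{bound:teo}. Take an extension $M\to O$, by Corollary~\ref{ext:cor}, and a link $J$ as in Proposition~\ref{link:prop}. By (1), each component of $J$ has trivial monodromy, and has a preferred longitude in its ball. Performing $1/n$-surgery on all the components gives a new extension $M(n)\to O(n)$.

The manifold $M(n)$ is a Dehn filling of the exterior of $\widetilde J$, along slopes whose lengths tend to infinity with $n$. Fillings along slopes of length greater than $6$ are hyperbolic~\cite[Proposition 4.2]{Fri}. So $M(n)$ is hyperbolic for large $n$, and its boundary is $S$ by Lemma~\ref{rigid:lem}. By Thurston's Dehn filling theorem, applied to the doubles, the volume of $M(n)$ converges strictly from below to that of the exterior of $\widetilde J$. Hence infinitely many of the $M(n)$ are distinct. \hfill$\square$

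\paragraph{Link exteriors}
We turn to Theorem~\ref{graph:teo}. Let $M\to O$ be an extension. By the Lickorish--Wallace theorem for manifolds with boundary, $Z$ is obtained from $M$ by surgery on a link $L_0$, compatibly with $f$. After a small isotopy, $L_0$ projects to an embedded link in the non-singular part of $O$. Remove a neighbourhood of this link from $O$, and its whole preimage from $M$. Then apply Proposition~\ref{link:prop} to the resulting covering. We obtain the hyperbolic exterior of a link in $M$ which contains $L_0$, so this is also the exterior of a link in $Z$. Lemma~\ref{rigid:lem} identifies its geodesic boundary with $S$. \hfill$\square$

\section{Homology spheres}\label{hom:sec}

This section contains the proof of Theorem~\ref{hom:teo}. From now on $B=B(2,3,7)$, so $d$ is a multiple of $84$. The difficulty is that a surgery curve in $O$ has $d$ lifts. We show that, as far as homology is concerned, the lifts can be made to imitate a single arbitrary surgery in $M$.

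\paragraph{A perfect extension}

\begin{lemma}\label{perfect:lem}
There is an extension $M\to O$ with monodromy group $\Alt_d$, with a singular vertex of type $(2,3,3)$, and with $H_1^{\orb}(O)=0$.
\end{lemma}
\begin{pf}
Take as pattern the complete graph on $*,v_1,v_2,v_3$. Label the edges $*v_1,*v_2,*v_3$ by $7,3,2$ and the edges $v_1v_2,v_1v_3,v_2v_3$ by $2,2,3$. The groups of $v_1,v_2,v_3$ are dihedral of order $14$, tetrahedral of order $12$, and dihedral of order $6$. So Proposition~\ref{pattern:prop} gives an extension with group $\Alt_d$.

The meridians of $*v_1$, $v_1v_2$ and $v_2v_3$ lie in the commutator subgroups of these three groups. The relations at the vertices then show that all six meridians vanish in $H_1^{\orb}(O)$. Hence $H_1^{\orb}(O)$ equals the first homology of the underlying manifold $|O|$, and this stays true after surgery.

Write $|O|$ as surgery on a framed link in a ball, away from the singular set, with linking matrix $A$. For each component choose a knot homologous to its meridian in the complement of the link. Since $\Alt_d$ is perfect and $\rho$ is onto, we can multiply these knots by commutators so that their monodromy is trivial. By crossing changes and a choice of framings, we make their linking matrix zero. Surgery on them gives an extension whose underlying manifold is presented by the unimodular matrix $\left(\begin{smallmatrix}A&I\\I&0\end{smallmatrix}\right)$.
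\end{pf}

\paragraph{Permutation matrices}
Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and $P_\sigma$ the matrix of a permutation $\sigma$. We call an integer $d\times d$ matrix \emph{balanced} if all its row sums and column sums are equal.

\begin{lemma}\label{matrix:lem}
Every balanced matrix is an integer combination of the $P_\sigma$ with $\sigma\in\Alt_d$. Every symmetric matrix with zero row sums and even diagonal has the form $X+X^{T}$, where $X$ has zero row and column sums.
\end{lemma}
\begin{pf}
Let $\mathcal R$ be the ring spanned by the even permutation matrices, and put $r_{ij}=I-P_{(ij)}$. For disjoint pairs we have $r_{ij}+r_{kl}=I-P_{(ij)(kl)}\in\mathcal R$. As $d\geqslant6$, it follows that $2r_{ij}\in\mathcal R$ and that all the $r_{ij}$ are congruent modulo $\mathcal R$. Moreover
\[
r_{12}+r_{23}+r_{13}=2I-P_{(123)}-P_{(132)}\in\mathcal R .
\]
Hence $r_{ij}\in\mathcal R$, so $\mathcal R$ contains all permutation matrices. These span the balanced matrices by K\"onig's theorem.

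A matrix as in the second statement defines an even symmetric form on the free abelian group $\Z^d/\Z(1,\dots,1)$. Any such form is the symmetrization of an integral bilinear form on the same group.
\end{pf}

\paragraph{Replacing one side of a homology sphere}

\begin{prop}\label{side:prop}
Let $\Sigma=Y'\cup Y$ be a homology sphere split along a connected surface, and let $\partial Y'$ be identified with $S$. Then there is an extension $M'\to O'$ of $S$ such that $M'\cup Y$ is a homology sphere.
\end{prop}
\begin{pf}
Start with the extension $M\to O$ of Lemma~\ref{perfect:lem}. The manifold $M$ is obtained from $Y'$ by surgery on a framed link $L=L_1\cup\dots\cup L_m$, whose linking matrix in $\Sigma$ we call $A$. Let $C\subset M$ be the union of the cores of the surgery solid tori. Then $(M\cup Y)\setminus C=\Sigma\setminus L$, and the first homology of this space is $\Z^m$, with basis the meridians $a_1,\dots,a_m$ of $L$.

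We may assume that $C$ projects to an embedded link in the non-singular part of $O$. Let $E$ be the exterior in $O$ of this link and of the singular set, and let $\pr\colon\widetilde E\to E$ be the restricted covering. Thus $\widetilde E\subset\Sigma\setminus L$, and we write $\iota\colon H_1(\widetilde E)\to\Z^m$ for the induced map.

Fix a spin structure on $E$. Its lift to $\widetilde E$ differs from the restriction of the spin structure of $\Sigma$ by a class $\theta\in H^1(\widetilde E;\Z/2)$. Recall that a framed knot is \emph{even} for a spin structure if its loop of frames does not lift to a closed loop. Changing the framing by one changes the parity, and a null-homologous knot with its Seifert framing is even.

\medskip\noindent\emph{Step 1: the map $(\iota,\theta)\colon\ker\pr_*\to\Z^m\oplus\Z/2$ is onto.}
By Mayer--Vietoris, $H_1(\partial Y)\to H_1(Y)$ is onto, and hence so is $\iota$. Let $R\subset H_1(\widetilde E)$ be generated by the meridians of the graph removed from $M$, apart from those of $C$. Then $\iota(R)=0$. The group $\pr_*(R)$ is generated by the meridians of the projection of $C$ and by the classes $c\mu$, where $\mu$ is the meridian of a singular edge of order $c$. So $H_1(E)/\pr_*(R)=H_1^{\orb}(O)=0$. It follows that $H_1(\widetilde E)=\ker\pr_*+R$, whence $\iota(\ker\pr_*)=\Z^m$.

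At the vertex of type $(2,3,3)$ the three meridians satisfy $\mu_2+\mu_3+\mu_3'=0$ in $H_1(E)$. Let $\tilde\mu_2,\tilde\mu_3,\tilde\mu_3'$ be circles covering them, with degrees $2,3,3$, and put
\[
x_0=3\tilde\mu_2+2\tilde\mu_3+2\tilde\mu_3' .
\]
Then $\pr_*(x_0)=0$ and $\iota(x_0)=0$. Frame $\tilde\mu_2$ along $\partial\widetilde E$. It bounds a disc in $\Sigma$, so it is even for the spin structure of $\Sigma$. Its loop of frames runs twice around a loop of frames in $E$, so it is odd for the lifted structure. Thus $\theta(x_0)=\theta(\tilde\mu_2)=1$, which completes Step 1.

\medskip\noindent\emph{Step 2: let $x\in\ker\pr_*$, and let $v\in\Z^d$ have coordinates summing to zero. Then there is a null-homologous knot in $E$, with trivial monodromy, whose $i$-th lift represents $v_ix$ for every $i$.}
Put $\Pi=\pi_1(E)$, $K=\ker\rho$ and $\Pi_1=\rho^{-1}(\Alt_{d-1})=\pi_1(\widetilde E)$. Use bars for images in $\Pi/[\Pi,K]$, which is a central extension of $\Alt_d$. Its commutator subgroup $[\overline\Pi,\overline\Pi]$ is a perfect central extension of $\Alt_d$, hence a quotient of the double cover. The preimage of $\Alt_{d-1}$ in the double cover is perfect. So $\overline\Pi_1\cap[\overline\Pi,\overline\Pi]$ is perfect, and lies in $[\overline\Pi_1,\overline\Pi_1]$. This shows that $\ker\pr_*$ is generated by the image of $[\Pi,K]$, that is, by the differences $\tilde\gamma_j-\tilde\gamma_k$ of two lifts of a loop $\gamma\in K$.

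Since products of loops add the classes of the lifts, we may suppose that $x=\tilde\gamma_j-\tilde\gamma_k$. By Lemma~\ref{matrix:lem} we can write $v(e_j-e_k)^T=\sum n_\sigma P_\sigma$ with $\sigma\in\Alt_d$, and necessarily $\sum n_\sigma=0$. For each $\sigma$ choose a conjugate $\gamma_\sigma$ of $\gamma$ whose vector of lifts is $P_\sigma$ times that of $\gamma$. A knot representing $\prod\gamma_\sigma^{n_\sigma}$ has the required properties.

\medskip\noindent\emph{Step 3: adjusting the linking numbers.}
Put $v=e_1-e_2$ and $w=e_1-e_3$, so that $v\cdot w=1$. For $k=1,\dots,m$, Step 1 gives $x_k\in\ker\pr_*$ with $\iota(x_k)=a_k$ and $\theta(x_k)=0$. By Step 2 choose disjoint knots $J_k$ for the pair $(x_k,v)$ and $J_k'$ for the pair $(x_0,w)$. Give them their Seifert framings in $E$.

The linking matrix in $\Sigma$ of all their lifts consists of $d\times d$ blocks, one for each pair of knots. A Seifert surface in $E$ for one of the knots lifts to a surface in $\Sigma$ bounded by the union of its lifts. So each block is balanced, with sums equal to the linking number of the two knots in $E$. In particular the diagonal blocks have zero sums. Each lift is even for the lifted spin structure, so its framing in $\Sigma$ is congruent modulo $2$ to the value of $\theta$ on it. Hence the diagonal of the block of $J_k$ is even, and the diagonal of the block of $J_k'$ is congruent to that of $ww^T$.

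Push a finger of one knot along a path in $E$ and clasp it with another. This adds $\pm P_\sigma$ to their block, and both the sign and $\sigma\in\Alt_d$ can be chosen freely. Clasping a knot with itself, and carrying its framing along, adds $\pm(P_\sigma+P_\sigma^T)$ to its diagonal block. These moves are homotopies in $E$, so they preserve the monodromy and the classes of the lifts. By Lemma~\ref{matrix:lem} we can therefore arrange that the matrix of the lifts of $J_k\cup J_k'$ is
\[
Q=\begin{pmatrix}0&I-vw^T\\ I-wv^T&ww^T\end{pmatrix}
\]
for every $k$, and that the blocks belonging to different indices $k$ vanish.

\medskip\noindent\emph{Step 4: the surgery.}
Let $M'\to O'$ be obtained by surgery on all the $J_k$ and $J_k'$. Then $M'\cup Y$ is obtained from $\Sigma$ by surgery on $L$ and on all the lifts. The $i$-th lift of $J_k$ links $L_j$ exactly $\delta_{jk}v_i$ times, and the lifts of $J_k'$ have linking number zero with $L$.

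In the $k$-th copy of $\Z^d\oplus\Z^d$, the vectors $(w,0)$ and $(0,v)$ span a hyperbolic plane for the unimodular form $Q_0=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. Its orthogonal complement is
\[
W=\{(\xi,\eta):\ v\cdot\xi=w\cdot\eta=0\},
\]
so $W$ is a direct summand on which $Q_0$ is unimodular. The forms $Q$ and $Q_0$ agree on $W$. Moreover $W$ is orthogonal to $(w,0)$ and $(0,v)$ for $Q$, and has linking number zero with $L$. For $Q$, the vectors $(w,0)$ and $(0,v)$ are orthogonal and have squares $0$ and $1$. The first links $L_j$ exactly $\delta_{jk}$ times, and the second does not link $L$. Hence the total linking matrix is congruent to
\[
\begin{pmatrix}A&I_m\\ I_m&0\end{pmatrix}\oplus I_m\oplus\bigl(Q_0|_W\bigr)^{\oplus m}.
\]
This matrix is unimodular, so $M'\cup Y$ is a homology sphere.
\end{pf}

\paragraph{Conclusion}
We can now prove Theorem~\ref{hom:teo}. Let $g$ be the genus of $S$, and take a Heegaard splitting of $S^3$ of genus $g$. By Proposition~\ref{side:prop} we can replace one handlebody by an extension $M_1$ of $S$, and still have a homology sphere. Applying the proposition again, to $S$ with the opposite orientation, we replace the other handlebody by an extension $M_2$. Thus $M_1\cup_SM_2$ is a homology sphere.

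Let $\widetilde J_i\subset M_i$ be given by Proposition~\ref{link:prop}, and let $M_i(n)$ be the result of $1/n$-surgery on it. By point (2) of that proposition, all the linking numbers of $\widetilde J_1\cup\widetilde J_2$ vanish. So $M_1(n)\cup_SM_2(n)$ is a homology sphere for every $n$.

As in the proof of Theorem~\ref{bound:teo}, both sides are hyperbolic for large $n$. By Lemma~\ref{rigid:lem} the gluing map is isotopic to an isometry, and both boundaries are isometric to $S$. Hence the two metrics fit together to give a closed hyperbolic manifold in which $S$ is embedded and totally geodesic. The volumes converge strictly from below as $n\to\infty$, so infinitely many of these manifolds are distinct. \hfill$\square$

\end{document}
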